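\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sq}{\mathrm{Sq}}

\title[Stiefel-Whitney classes of moment-angle manifolds]{An elementary proof that moment-angle manifolds have trivial Stiefel-Whitney classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S12, 57N65}

\keywords{moment-angle manifold, Stiefel-Whitney class, Wu class, contractible manifold}

\begin{document}

\begin{abstract}
  We identify, by an explicit formula, the product of any topological moment-angle manifold and a Euclidean space with an open subset of a contractible manifold. This gives a short proof of the theorem of Hasui, Kishimoto and Kizu that moment-angle manifolds have trivial Stiefel-Whitney classes.
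\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Moment-angle complexes originate in the work of Davis and Januszkiewicz \cite{DJ}, and we use the description due to Buchstaber and Panov \cite{BP}. For a simplicial complex $K$ on $\{1,\ldots,m\}$, with the empty set counted as a simplex, the \emph{moment-angle complex} is
\begin{equation}
  \label{Z_K}
  Z_K=\bigl\{z\in(D^2)^m\bigm|\{i\mid |z_i|<1\}\in K\bigr\},
\end{equation}
where $D^2\subset\C$ is the closed unit disk. It is a finite union of products of disks and circles, each containing $(1,\ldots,1)$, so it is compact and connected. It is called a \emph{moment-angle manifold} if it is a manifold. In this paper, manifolds are topological and have no boundary, and homology and cohomology have coefficients in $\Z/2$.

Let $M$ be a closed connected $d$-manifold. By Poincar\'e duality, there is a unique class $\nu_i\in H^i(M)$, the \emph{Wu class}, such that $\nu_i\smile a=\Sq^ia$ for all $a\in H^{d-i}(M)$. The \emph{Stiefel-Whitney classes} of $M$ are
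\begin{equation}
  \label{Wu formula}
  w_i(M)=\sum_{j=0}^i\Sq^j\nu_{i-j}.
\end{equation}
They agree with the classes which Fadell defined through a Thom isomorphism \cite[Theorem 6.17]{F}, and with the usual ones if $M$ is smooth.

Hasui, Kishimoto and Kizu \cite{HKK} showed that these classes are trivial for all moment-angle manifolds. They build equivariant Stiefel-Whitney classes of topological manifolds by means of Serre spectral sequences, and then apply the computation of the equivariant cohomology of $Z_K$ in \cite{DJ}. Recently, Choi and Jang \cite{CJ} recovered the result by showing that the tangent microbundle of a moment-angle manifold is stably trivial, from which they also deduced that it is smoothable. Their argument passes through the Borel construction too, and uses the suspension splitting of polyhedral products \cite{BBCG} and a loop space structure on $B\mathrm{Top}$.

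For special $K$, there is a more direct reason. If $K$ is the boundary of a simplicial $n$-polytope, then $Z_K$ is a nondegenerate intersection of real quadrics in $\C^m$, and so has a trivial normal bundle \cite{BM,BPR}. Hence $Z_K\times\R^{m-n}$ is homeomorphic to an open subset of $\C^m$. By a result of Panov and Ustinovsky \cite[Theorem 2.2]{PU}, the last statement remains true when $K$ underlies a complete simplicial fan in $\R^n$. These constructions need a polytope or a fan, but they suggest:

\begin{question}
  \label{question}
  Given any moment-angle manifold $Z_K$, is $Z_K\times\R^k$ homeomorphic to an open subset of a contractible manifold for some $k$?
\end{question}

We show that the answer is yes: one can take $k=m$, and the product of $\C^m$ with the open cone on $K$ as the contractible manifold. This yields a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{HKK}}]
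  \label{main}
  If $Z_K$ is a topological manifold, then $w_i(Z_K)=0$ for all $i>0$.
\end{theorem}

The proof needs only Poincar\'e duality and the basic properties of Steenrod squares. It uses neither the torus action nor any computation of the cohomology of $Z_K$ or of its Borel construction. In Section \ref{Open subset}, we recall why an embedding as in Question \ref{question} forces the Stiefel-Whitney classes to vanish. In Section \ref{Proof}, we write down the embedding, prove Theorem \ref{main}, and observe that the same formula covers real moment-angle manifolds and stable tangent microbundles.

\section{Open subset of a contractible manifold}\label{Open subset}

This section records a standard fact. In terms of tangent microbundles, it only says that Stiefel-Whitney classes are stable and are compatible with restriction to open sets. To be self-contained, we derive it from \eqref{Wu formula} by the cohomological form of the Pontryagin-Thom collapse.

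Recall that the compactly supported cohomology of a manifold $X$ is
\[
  H_c^*(X)=\varinjlim H^*(X,X-A),
\]
where $A$ runs over the compact subsets of $X$. So Steenrod squares act on it, and for an open set $U\subset X$, excision gives a map $e\colon H_c^*(U)\to H_c^*(X)$ commuting with them. If $\dim X=N$, then the cap products with the fundamental classes in $H_N(X,X-A)$ give the Poincar\'e duality isomorphism $H^q_c(X)\cong H_{N-q}(X)$ \cite[Theorem 3.35]{H}. Since excision preserves these fundamental classes, duality identifies $e$ with the map $H_{N-q}(U)\to H_{N-q}(X)$ induced by the inclusion.

\begin{lemma}
  \label{criterion}
  Let $M$ be a closed connected $d$-manifold. If $M\times\R^k$ is homeomorphic to an open subset of a contractible $(d+k)$-manifold $W$, then $w_i(M)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
  Consider the composite
  \[
    \theta\colon H^q(M)\cong H^{q+k}(M\times(\R^k,\R^k-0))\cong H_c^{q+k}(M\times\R^k)\xrightarrow{e}H_c^{q+k}(W).
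  \]
  The first map is the suspension isomorphism, and the second is an isomorphism because the products of $M$ with closed balls about $0$ are cofinal among compact sets. All three maps commute with Steenrod squares. For $q<d$, we have $\theta=0$ since its target is isomorphic to $H_{d-q}(W)=0$. For $q=d$, the map $e$ is identified with the isomorphism $H_0(M\times\R^k)\to H_0(W)$, so $\theta$ is injective.

  Now let $i>0$ and $a\in H^{d-i}(M)$. Then $\theta(\Sq^ia)=\Sq^i\theta(a)=0$, and so $\Sq^ia=0$. Thus $\nu_i=0$ for all $i>0$, and \eqref{Wu formula} gives $w_i(M)=\Sq^i1=0$.
\end{proof}

\section{Proof of Theorem \ref{main} and a generalization}\label{Proof}

This section answers Question \ref{question}. We realize the open cone on $K$ as
\[
  C_K=\bigl\{t\in[0,\infty)^m\bigm|\{i\mid t_i>0\}\in K\bigr\}.
\]

\begin{proposition}
  \label{embedding}
  If $Z_K$ is a $d$-manifold, then $W=\C^m\times C_K$ is a contractible $(d+m)$-manifold having an open subset homeomorphic to $Z_K\times\R^m$.
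\end{proposition}

\begin{proof}
  Let $U$ be the open subset of $W$ consisting of the points $(x,t)$ such that $|x_i|+t_i>0$ for all $i$. Define a map $Z_K\times(0,\infty)^m\to U$, $(z,r)\mapsto(x,t)$ by
  \begin{equation}
    \label{formula}
    x_i=r_iz_i,\qquad t_i=r_i(1-|z_i|),
  \end{equation}
  and a map in the opposite direction by
  \[
    r_i=|x_i|+t_i,\qquad z_i=\frac{x_i}{|x_i|+t_i}.
  \]
  Under either set of formulas, $t_i>0$ if and only if $|z_i|<1$, so both maps are well defined. They are continuous and mutually inverse. Hence $U\cong Z_K\times\R^m$, and in particular, $U$ is a $(d+m)$-manifold.

  Translations of the factor $\C^m$ are homeomorphisms of $W$, and any point $(x,t)\in W$ can be translated to $((1,\ldots,1),t)\in U$. So $W$ is covered by open sets homeomorphic to $U$. Being a subspace of a Euclidean space, it is therefore a $(d+m)$-manifold. Finally, the homotopy $(x,t)\mapsto(sx,st)$ for $0\le s\le 1$ contracts $W$ to the origin.
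\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Proposition \ref{embedding}, Lemma \ref{criterion} applies to $M=Z_K$ with $k=m$.
\end{proof}

The cone on $K$ is a familiar local model in the study of moment-angle complexes; see \cite{BP,C}. It need not be a manifold when $Z_K$ is. For instance, this happens if $K$ triangulates the Poincar\'e homology sphere, by Cai's characterization of moment-angle manifolds \cite[Corollary 2.10]{C}. The translations in the above proof show that $\C^m\times C_K$ is a manifold directly from the hypothesis, so we need neither this characterization nor the double suspension theorem.

The dimension of the disks played no role above. For positive integers $n_1,\ldots,n_m$, let
\[
  Z_K(n_1,\ldots,n_m)=\bigl\{z\in D^{n_1}\times\cdots\times D^{n_m}\bigm|\{i\mid|z_i|<1\}\in K\bigr\},
\]
where $D^n\subset\R^n$ is the closed unit disk. This is $Z_K$ if all $n_i$ are $2$, and is the real moment-angle complex if all $n_i$ are $1$. So the next statement includes the real version of Theorem \ref{main} \cite[Theorem 3.2]{HKK}. It is due to Choi and Jang \cite[Section 3]{CJ}, and is the main step in their construction of smooth structures.

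\begin{theorem}
  If $M=Z_K(n_1,\ldots,n_m)$ is a topological manifold, then $w_i(M)=0$ for all $i>0$, and the tangent microbundle $\tau_M$ is stably trivial.
\end{theorem}

\begin{proof}
  Replace $\C^m$ with $V=\R^{n_1}\times\cdots\times\R^{n_m}$ in the proof of Proposition \ref{embedding}. Then $W=V\times C_K$ is a contractible manifold, and \eqref{formula} identifies $M\times\R^m$ with an open subset of $W$. The first assertion follows by applying Lemma \ref{criterion} to each component of $M$.

  Homotopic maps from a paracompact space pull a microbundle back to isomorphic microbundles \cite[Section 3]{M}. So $\tau_W$ is trivial, and hence so is its restriction $\tau_{M\times\R^m}=\tau_M\times\tau_{\R^m}$ to the open set $M\times\R^m$. Restricting further to $M\times\{0\}$, we find that the Whitney sum of $\tau_M$ and the trivial microbundle of rank $m$ is trivial.
\end{proof}

\begin{thebibliography}{99}

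\bibitem{BBCG} A. Bahri, M. Bendersky, F.R. Cohen, and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem{BM} F. Bosio and L. Meersseman, Real quadrics in $\C^n$, complex manifolds and convex polytopes, Acta Math. \textbf{197} (2006), 53--127.

\bibitem{BP} V.M. Buchstaber and T.E. Panov, \emph{Torus Actions and Their Applications in Topology and Combinatorics}, University Lecture Series \textbf{24}, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{BPR} V.M. Buchstaber, T.E. Panov, and N. Ray, Spaces of polytopes and cobordism of quasitoric manifolds, Mosc. Math. J. \textbf{7} (2007), 219--242.

\bibitem{C} L. Cai, On products in a real moment-angle manifold, J. Math. Soc. Japan \textbf{69} (2017), 503--528.

\bibitem{CJ} S. Choi and H. Jang, Smooth structures on polyhedral products of disks and spheres, arXiv:2611.24814.

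\bibitem{DJ} M.W. Davis and T. Januszkiewicz, Convex polytopes, Coxeter orbifolds and torus actions, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{F} E. Fadell, Generalized normal bundles for locally-flat imbeddings, Trans. Amer. Math. Soc. \textbf{114} (1965), 488--513.

\bibitem{HKK} S. Hasui, D. Kishimoto, and A. Kizu, The Stiefel-Whitney classes of moment-angle manifolds are trivial, arXiv:2110.06358.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{M} J. Milnor, Microbundles. Part I, Topology \textbf{3} (1964), suppl. 1, 53--80.

\bibitem{PU} T. Panov and Y. Ustinovsky, Complex-analytic structures on moment-angle manifolds, Mosc. Math. J. \textbf{12} (2012), 149--172.

\end{thebibliography}

\end{document}
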